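# Super-resolving the critical Ising model to arbitrary size with a fixed network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Super-resolution enlarges spin configurations by applying one local map repeatedly. Its accuracy at criticality has so far been tested numerically, over a limited number of doublings. We construct a map for the critical two-dimensional Ising model whose error stays below any prescribed tolerance for every number of doublings. The map cuts the lattice into cells of fixed size, magnifies the domain walls attached to the cell boundaries, and resamples the spins between them. A rare correction enforces a sum rule for the magnetization. We prove that the joint distribution of block spins is then accurate at every scale, from one site to the whole lattice. The energy, magnetization distribution, susceptibility and Binder cumulant are accurate uniformly in the lattice size, and the generated ensembles have exactly the exponents $\beta/\nu=1/8$, $\gamma/\nu=7/4$ and $\eta=1/4$.

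## I. Introduction

Near a critical point, the expensive part of a lattice simulation is the equilibration of long wavelengths. Super-resolution tries to avoid this cost by sampling a small lattice and enlarging it with a local map that acts as an inverse renormalization group (RG) step. The same map can be reused at every size, provided that the errors of successive steps do not accumulate.

Inverse RG sampling goes back to Ron, Swendsen and Brandt [1]. Efthymiou, Beach and Melko [2] trained a convolutional network to undo the majority rule and iterated it from $16\times16$ to $128\times128$. They obtained the Ising exponents to within 2%. They also found an energy error of about 6% after one step at criticality, which grew with further steps. Later work extended the approach to other models and to conditional generative architectures [3–5]. Rançon et al. [6] showed that very small networks produce scale-invariant configurations that nevertheless differ from the critical ensemble, and asked whether another architecture could close the gap.

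The closest recent results are the following. Hasenfratz et al. [7] reach $L=2048$ in critical $\phi^4$ theory by combining a learned upscaling with rethermalization, and validate the cascade numerically. Bachtis [8] shows that constrained Monte Carlo inverts an RG step exactly for the fixed-point action. For other actions, his bound is expressed through a relative entropy that is not itself estimated. We know of no earlier local map with a proved error bound for the critical Ising model that is uniform in the number of doublings.

In this paper we construct such a map. Its receptive field and weights are independent of the final lattice size. Like hierarchical autoregressive samplers [9], it uses nested cells and the Markov property, but our cells contain the same number of spins at every level. What passes from one level to the next is the shape of the large domain walls. That these walls carry the magnetization is also the theme of Cahen, Garban and Sepúlveda [10], who reconstruct the continuum spin field from its interfaces. All our results are analytical.

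## II. Super-resolution and RG

We place a spin $\sigma_x=\pm1$ on each unit square, or *pixel*, of an $L\times L$ torus. Let $\mu_L$ be the nearest-neighbor Boltzmann distribution at $K_c=\frac12\ln(1+\sqrt2)$. The side lengths of lattices, cells and blocks are powers of two. The block spin of a square $B$ of side $\ell$ is

$$\Phi(B)=\ell^{-15/8}\sum_{x\in B}\sigma_x. \tag{1}$$

A *window at scale* $\ell$ is a $w\times w$ array of adjacent blocks in the partition of the torus into $\ell\times\ell$ blocks. For $\ell=1$ it records a patch of spins, and for $\ell=L$ the total magnetization.

We compare two laws of the vector of block spins in a window by the Wasserstein distance $W_p$. This is the minimum of $(\mathbb E|\Phi-\Phi'|^p)^{1/p}$ over couplings, where $|\cdot|$ is the sum of absolute values. We write $\overline W_p$ for its average over the position of the window.

### A. Outlines of Ising configurations

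Cut the lattice into $R\times R$ *cells*. Inside a cell $Q$, a *wall* is an edge of the pixel grid that separates unequal spins. Edges on $\partial Q$ are not counted.

Erase every connected component of walls that does not touch $\partial Q$, keeping the spin of one corner pixel. Each interior vertex meets an even number of the remaining walls, so they define a spin configuration $z$, which we call the *outline*. Its *skeleton* $\Sigma_z$ is the connected set formed by $\partial Q$ and the walls of $z$. A pixel is *pinned* if it touches $\Sigma_z$, even at a corner. Let $P_z$ be the critical Ising measure in $Q$ with the pinned spins fixed to their values in $z$.

**Lemma 1.** *A configuration has outline $z$ if and only if it agrees with $z$ on the pinned pixels. Under $P_z$, the pointwise product $\sigma z$ is an Ising model with all pinned spins equal to $+1$.*

*Proof.* If $\sigma$ has outline $z$, no wall of $\sigma z$ touches $\Sigma_z$. Thus $\sigma z$ is constant around each vertex of $\Sigma_z$, and by connectedness it equals $+1$ on all pinned pixels.

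Conversely, agreement on the pinned pixels determines every edge with an endpoint on $\Sigma_z$. The walls attached to $\partial Q$ are then exactly those of $z$.

Finally, an unpinned pixel has the same value of $z$ as its four neighbors, so multiplying by $z$ does not change its couplings. ∎

Consequently, $\mu_L$ conditioned on the outlines of all cells is the product of the measures $P_z$.

### B. Network architecture

Let $2z$ be obtained from $z$ by replacing each pixel with a $2\times2$ block. It is an outline in a square of side $2R$. Let $m(z)$ be the expected spin per pixel under $P_z$, and let $m_+>0$ be its value for the all-plus outline of a cell. Define

$$\lambda=2^{-1/8},\qquad \Delta=\lambda m(z)-m(2z),\qquad q=\frac{|\Delta|}{|\Delta|+(1-\lambda)m_+}. \tag{2}$$

The map $\mathcal{SR}$ acts independently on each cell. It reads the outline $z$ and produces a $2R\times2R$ image as follows.

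- **(a)** With probability $1-q$, sample the image from $P_{2z}$.
- **(b)** With probability $\lambda q$, fill its four quadrants with independent samples from $P_z$.
- **(c)** With probability $(1-\lambda)q$, fill the quadrants with independent samples from $P_{z'}$, where $z'$ is the constant outline with the sign of $\Delta$.

Branch (a) is the main step. We will see that $q$ is typically small when $R$ is large. The other branches remove the lattice error in the mean magnetization. Indeed, $(1-\lambda)q\,m_+=(1-q)|\Delta|$, so the expected spin per pixel of the image satisfies the sum rule

$$(1-q)(\lambda m(z)-\Delta)+\lambda q\,m(z)+(1-q)\Delta=\lambda m(z). \tag{3}$$

The image consists of four new cells. *Conditioned on their outlines, it is again a product of the corresponding measures $P_z$.* This is immediate in branches (b) and (c). In branch (a), every wall of $2z$ is connected to the outer boundary, so $\Sigma_{2z}$ is contained in the union of the four new skeletons. The new pinned pixels therefore include the old ones, and Lemma 1 applies.

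The map is a stochastic convolution with filter size $R$ and stride $R$. It can be represented exactly by a finite threshold network with one uniform random input per cell: one layer identifies the input pattern, and the following layers select the output from its cumulative probabilities. The size of this network depends only on $R$.

### C. Extrapolation to larger lattices

Start from one cell sampled from $\mu_R$ and apply $\mathcal{SR}$ a total of $n$ times. We call the successive configurations *levels* $t=0,\dots,n$. Let $\mu_L^{\rm SR}$ be the final law, where $L=2^nR$.

**Theorem.** *Fix integers $w,p\ge1$ and $\varepsilon>0$. The following statements hold for every sufficiently large $R$.*

*(i) For every $n\ge0$ and every scale $1\le\ell\le L$, the window laws satisfy*

$$\overline W_p(\mu_L^{\rm SR},\mu_L)\le\varepsilon. \tag{4}$$

*(ii) Let $B$ be a uniformly chosen block of side $\ell\ge R$ at any level, and let $B'$ be its image at the next level. With $C$ depending only on $p$,*

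$$\big(\mathbb E|\Phi(B')-\Phi(B)|^p\big)^{1/p}\le C(R/\ell)^{7/8}. \tag{5}$$

*(iii) If the initial cell is an arbitrary configuration, (4) still holds for all $\ell\le2^{n-n_0}$, where $n_0$ depends only on $R$ and $p$.*

Part (ii) says that coarse-graining the output recovers the input at large scales. It replaces the exact inversion of the majority rule sought in Ref. [2]. Part (iii) says that the map corrects errors in its input.

## III. Two-dimensional Ising model

Besides standard correlation inequalities and graphical representations, we use three known results. Constants may depend on $w$ and $p$, but not on $R$, the level or the scale.

**(F1) Critical bounds [11,12].** At the center of a box of radius $d$ with plus boundary conditions, $\langle\sigma_x\rangle\asymp d^{-1/8}$. On the torus, $\langle\sigma_x\sigma_y\rangle\asymp|x-y|^{-1/4}$. In the critical Fortuin–Kasteleyn (FK) Ising model on a wired annulus of radii $r<\rho$, the crossing probability satisfies $\pi(r,\rho)\le C(r/\rho)^{1/8}$.

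**(F2) Covariance bound [13].** In a ferromagnet with arbitrary external fields, possibly infinite, $\mathrm{Cov}(\sigma_x,\sigma_y)$ is at most the zero-field correlation $\langle\sigma_x\sigma_y\rangle$.

Thus, if $A$ lies in a square of side $b$, the sum of its spins has variance at most $C|A|b^{7/4}$, whichever spins are fixed. This remains true after adding a uniform field on $A$, so it bounds the second derivative of the logarithmic moment generating function. The centered sum is therefore sub-Gaussian with the same variance bound.

**(F3) Scaling limits [14,15].** Suppose simply connected lattice domains, rescaled by $1/R$, converge to a bounded domain $\Omega$ in the Carathéodory sense. With plus boundary conditions, $R^{u/8}\langle\sigma_{x_1}\cdots\sigma_{x_u}\rangle$ converges locally uniformly at distinct interior points, and the limit is determined by $\Omega$. The rescaled correlations also converge on the square torus.

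As in Ref. [16], it follows that block spins of finitely many fixed interior squares converge jointly in every $W_p$. Near-coincident points contribute negligibly to the moments, by (F1) and the integration used for (A4) below. The sub-Gaussian tails ensure that the moments determine the limit.

We also need a consequence of (F1). Suppose two Ising measures have no fixed spin within distance $d$ of a window at scale $\ell$. Both lie between the minus and plus measures of that neighborhood, so monotone coupling bounds the distance between their window laws:

$$W_1\le C(\ell/d)^{1/8}. \tag{6}$$

Let $\mathcal P_\ell$ be the window law in the infinite plane. Comparing it with a large plus square by (6), and using (F3), shows that $\mathcal P_\ell$ converges in $W_1$ as $\ell\to\infty$.

### A. Density of the walls

The lattice error is concentrated near the skeleton, so we must show that the skeleton remains sparse under iteration. Set

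$$k=2p,\qquad \theta=\frac18+\frac1{32k}.$$

Let $\mathcal S_i$ be the $4^i$ closed dyadic subsquares of a cell, including those smaller than a pixel. For such a square $S$, let $f_j(S)$ be the fraction of its own $4^j$ dyadic subsquares that meet $\Sigma_z$. Define

$$h(S)=\sup_{j\ge0}2^{\theta j}f_j(S),\qquad V(z)=\sum_{i\ge0}2^{i/16}\,\frac1{4^i}\sum_{S\in\mathcal S_i}h(S)^k. \tag{7}$$

Write $h(z)$ for the value of $h$ on the whole cell. Then $1\le h(z)^k\le V(z)$. Both $h(z)$ and $V(z)$ are unchanged when $z$ is replaced by $2z$.

**Lemma 2.** *The outline of a uniformly chosen cell satisfies $\mathbb EV(z)\le C$ at every level. For an arbitrary initial configuration, the same holds at levels $t\ge n_0(R,p)$.*

The proof is in Appendix A.

Let $d_x$ be the distance from the center of pixel $x$ to $\Sigma_z$, and let $S$ have side $b\ge1$. A pixel with $d_x\le2^{-j}b$ either lies within that distance of $\partial S$, or lies in or next to a subsquare counted by $f_j(S)$. Hence, for $2^{-j}b\ge1$,

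$$\#\{x\in S:d_x\le2^{-j}b\}\le C(1+h(S))\,2^{-\theta j}b^2. \tag{8}$$

By (F1), $|\langle\sigma_x\rangle_z|\le Cd_x^{-1/8}$. Since $\theta>1/8$, we can sum (8) over $j$. Together with (F2), this gives

$$\sum_{x\in S}|\langle\sigma_x\rangle_z|\le C(1+h(S))b^{15/8},\qquad \langle|\Phi(S)|^k\rangle_z\le C(1+h(S))^k. \tag{9}$$

In particular, the total spin of a cell, or of its image in any branch, has $L^k$ norm at most $Ch(z)R^{15/8}$.

### B. Thermodynamic observables

Fix an integer $J$. Divide a cell and its image each into $4^J$ equal squares. Let $e(z)$ be the $W_1$ distance between the resulting vectors of block spins, with the cell sampled from $P_z$ and the image sampled by $\mathcal{SR}$.

**Lemma 3.** *For fixed $J$ and $H$, both $e(z)$ and $q$ tend to zero as $R\to\infty$, uniformly over outlines with $h(z)\le H$.*

The proof is in Appendix B. By (9), $e(z)\le C_Jh(z)$ for every outline. Lemma 2 then bounds the contribution of outlines with $h(z)>H$ by $C_J/H$. Therefore

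$$\sup_t\mathbb E\,e(z)\longrightarrow0\qquad(R\to\infty). \tag{10}$$

*Proof of the theorem.* We first prove (ii). Condition on the outlines at the current level. Then

$$\Phi(B')-\Phi(B)=\ell^{-15/8}\sum_{Q\subset B}\Big(2^{-15/8}\sum_{x\in Q'}\sigma'_x-\sum_{x\in Q}\sigma_x\Big),$$

where $Q'$ is the image of the cell $Q$. The $(\ell/R)^2$ terms are independent. They have mean zero by (3), because $2^{-15/8}\cdot4\lambda=1$. The Marcinkiewicz–Zygmund inequality, (9) and Lemma 2 bound the $L^k$ norm by

$$C\ell^{-15/8}(\ell/R)R^{15/8}=C(R/\ell)^{7/8}.$$

This proves (5), even with $k$ in place of $p$.

It also gives, for a uniformly chosen block at any level and scale,

$$\mathbb E|\Phi(B)|^k\le C. \tag{11}$$

For $\ell\le R$, this follows from (9) and Lemma 2. For $\ell>R$, go back to the level at which the block was one cell and sum (5). The same moment bound holds for $\mu_L$ and for the plane by (F2).

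For (i), it now suffices to make $\overline W_1$ arbitrarily small. Indeed, for the difference $X$ of two coupled window vectors,

$$\mathbb E|X|^p\le(\mathbb E|X|)^{1/2}(\mathbb E|X|^{2p-1})^{1/2}.$$

Take $J$ large and even. Follow the final window backwards: at level $t$ its blocks have side $\ell_t=2^{t-n}\ell$. There are three regimes.

*Small blocks, $\ell_t\le2^{-J}R$.* Put $d=2^{-J/2}R$, and take $J$ large enough that $w\ell_t\le d$. By (8) and Lemma 2, the expected fraction of windows within distance $d$ of a pinned pixel is at most $C2^{-\theta J/2}$. By Cauchy–Schwarz and (11), they contribute at most $C2^{-\theta J/4}$. For the other windows, condition on the outlines and apply (6). We obtain

$$\overline W_1(\text{level }t,\mathcal P_{\ell_t})\le C2^{-J/32}. \tag{12}$$

This estimate holds however many steps precede level $t$.

*Intermediate blocks, $2^{-J}R\le\ell_t<2^JR$.* The window vectors at levels $t$ and $t+1$ are the same linear function of the vectors in Lemma 3. They involve at most $C_J$ cells. Condition on the outlines and couple each cell with its image. One step changes the window law by at most $C_J\mathbb E\,e(z)$ in $\overline W_1$. There are at most $2J$ such steps, so by (10) their total effect tends to zero as $R\to\infty$.

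*Large blocks, $\ell_t\ge2^JR$.* By (5), all steps in this regime together change the window law by at most $C2^{-7J/8}$.

We now combine the three estimates. Whenever $\ell/L\le2^{-J}$, Eq. (6) shows that the true torus window law is within $C2^{-J/8}$ of $\mathcal P_\ell$.

1. If $\ell\le2^{-J}R$, apply (12) at level $n$.
2. If $2^{-J}R<\ell\le2^{-J}L$, go back to the level at which $\ell_t=2^{-J}R$. Apply (12) there, followed by the intermediate and large-block estimates. Convergence of the plane laws gives $W_1(\mathcal P_{2^{-J}R},\mathcal P_\ell)\to0$ as $R\to\infty$, uniformly in $\ell$.
3. If $\ell>2^{-J}L$, go back to level zero, whose law is exactly $\mu_R$, and apply the intermediate and large-block estimates. There are only $J$ possible ratios $\ell/L$. For each, (F3) on the torus shows that the corresponding window laws under $\mu_R$ and $\mu_L$ approach each other as $R\to\infty$, uniformly in $L\ge R$.

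In every case,

$$\overline W_1(\mu_L^{\rm SR},\mu_L)\le C2^{-J/32}+o(1),$$

where $o(1)\to0$ as $R\to\infty$ at fixed $J$, uniformly in $n$ and $\ell$. Choosing first $J$ and then $R$ proves (i).

For (iii), take $n_0\ge1$ from Lemma 2. If $\ell\le2^{n-n_0}$, the third case does not occur, and every level used above satisfies $t\ge n-\log_2\ell\ge n_0$. The same proof applies. ∎

Taking $\ell=1$ shows that the energy per spin, and every other spatially averaged local observable of range less than $w$, stays accurate after any number of doublings. Taking $\ell=L$ gives the distribution of the rescaled magnetization.

### C. Critical exponents

Let $M=L^{-2}\sum_x\sigma_x$ and $\chi=K_cL^2\langle M^2\rangle$. Fix an integer $u\ge2$. For $r=u\ell\le L/2$, let $G(r)$ be the average of $\langle\sigma_x\sigma_y\rangle$ over $x$ and $y$ in two blocks of side $\ell$ displaced by $r$ along an axis, and over the position of the pair.

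**Corollary.** *Given $\varepsilon>0$, for every sufficiently large $R$ the quantities $\langle|M|\rangle$, $\chi$, $\langle M^4\rangle/\langle M^2\rangle^2$ and $G(r)$ have relative error at most $\varepsilon$ for all $L=2^nR$ and all such $r$. Moreover, for the generated ensembles there are constants $a_1,a_2>0$, depending on $R$, such that*

$$\langle|M|\rangle=L^{-1/8}\big[a_1+O((R/L)^{7/8})\big],\qquad \chi=L^{7/4}\big[a_2+O((R/L)^{7/8})\big],$$

*and $G(r)\asymp r^{-1/4}$.*

*Proof.* Apply the theorem with $p=4$, $w=u+1$ and a smaller tolerance. By (F1), the true values of $\langle(L^{1/8}M)^2\rangle$ and $\ell^{1/4}G(r)$ are bounded above and away from zero. The same holds for $\langle|L^{1/8}M|\rangle$, by the fourth-moment bound and Hölder's inequality. Small absolute errors in these quantities are therefore small relative errors.

Applied to the whole lattice, (5) shows that $L^{1/8}M$ converges in $L^4$ along the levels, with remainder $O((R/L)^{7/8})$. This gives the two expansions. ∎

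| Exponent | Ref. [2], fitted for $L\le128$ with $\nu=1$ | Present map, at fixed large $R$ |
|---|---|---|
| $\beta/\nu$ | $0.1234\pm0.006$ | $1/8$ |
| $\gamma/\nu$ | $1.7544\pm0.01$ | $7/4$ |
| $\eta$ | $0.2460\pm0.01$ | $1/4$ |

The value $1/8$ enters the map through $\lambda$, as it enters the kernel normalization in Ref. [7]. The corollary is thus not a new derivation of the exponents. It shows that a finite local map can realize them exactly while keeping the amplitudes and distributions accurate at all scales.

## IV. Discussion

We have shown that one finite super-resolution network can enlarge critical Ising configurations indefinitely with a uniformly small error. A fluctuation of a given physical size is affected by lattice errors only while it is comparable to a cell. Before that stage, its statistics come from the Ising measure between the walls. Afterwards, the sum rule protects it. This answers the question of Ref. [6] for block-spin statistics at any fixed tolerance.

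The result has limits. We obtain no explicit value of $R$ for a given $\varepsilon$, because (F3) is used without a rate. The network is constructed, and we do not show that training finds it. Old walls persist as straight segments, so the guarantee is averaged over position, and correlations at long distances are averaged over blocks. We make no claim about the specific heat, long-distance energy correlations or temperatures away from criticality. Roughening the inherited walls and letting the coupling flow between levels are natural next steps toward those quantities.

## Appendix A: Sparsity of the walls

### 1. Crossing bounds

The loop model on a finite graph gives each even subgraph weight $(\sqrt2-1)^{\#\text{edges}}$. Note that $\sqrt2-1=e^{-2K_c}=\tanh K_c$.

By Lemma 1, the walls of $\sigma\cdot2z$ under $P_{2z}$ form this model on the grid edges with no endpoint on $\Sigma_{2z}$. On the torus, the walls form the loop model conditioned on trivial homology modulo two. That event has probability at least $1/4$, since each of the other three classes has the weight of an antiperiodic partition function, which is at most the periodic one. It therefore suffices to bound probabilities for the loop model on a subgraph $\mathcal G$ of the grid.

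Use the maximum norm and fix $r\ge1$. Let $E(y,\rho)$ be the event that the loops connect the box of radius $r$ about $y$ to distance $\rho$ from $y$. We claim that

$$\mathbb P(E(y,\rho))\le C(r/\rho)^{1/4}, \tag{A1}$$

and, when the outer boxes are disjoint,

$$\mathbb P\Big(\bigcap_aE(y_a,\rho_a)\Big)\le\prod_aC(r/\rho_a)^{1/8}. \tag{A2}$$

The loop model can be coupled as a subgraph of the critical FK–Ising configuration on $\mathcal G$ [17]. Condition outside each annulus in turn and compare with the full wired annulus. Then (F1) gives (A2).

For (A1), the loop model is the set of odd edges of a sourceless random current at coupling $K_c$. It is thus contained in the sum of two independent such currents. For this double current, the switching lemma gives [18]

$$\mathbb P(x\leftrightarrow y)=\langle\sigma_x\sigma_y\rangle^2.$$

We pass from points to sets by a monotonicity argument of the kind used in Ref. [19]. Let $X$ be the vertices in the inner box and $Y$ those at distance at least $\rho$. Decomposing according to the set $T$ of vertices connected to $Y$ gives

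$$\mathbb P(X\nleftrightarrow Y)=\sum_{T\supset Y,\ T\cap X=\emptyset}\kappa(T)\left(\frac{Z_{\mathcal G\setminus T}}{Z_{\mathcal G}}\right)^2.$$

Here $Z$ is the total weight of sourceless currents, and $\kappa(T)$ involves only edges within $T$. If we increase a coupling between $x,x'\in X$, the logarithmic derivative of the ratio is

$$\langle\sigma_x\sigma_{x'}\rangle_{\mathcal G\setminus T}-\langle\sigma_x\sigma_{x'}\rangle_{\mathcal G}\le0,$$

by Griffiths' inequality. Hence $\mathbb P(X\leftrightarrow Y)$ increases with the couplings within $X$, and likewise with those within $Y$.

Send all these couplings to infinity. Each set becomes connected with probability tending to one. By the switching lemma, $\mathbb P(X\leftrightarrow Y)$ tends to the squared correlation of the two merged spins, which is at most $\pi(r,\rho)^2$. This proves (A1).

### 2. Newly retained walls

We treat two situations together. In branch (a), let $\Lambda$ be the cross that divides the image into quadrants. At level zero, let $\Lambda=\partial Q$. Let $\Xi$ be the union of $\Lambda$ and the loop components that touch it. In this subsection, $f_j$ and $h$ refer to $\Xi$, and $\mathcal S_i$ refers to the whole image or the initial cell, respectively.

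For every integer $u\ge1$ and every $S\in\mathcal S_i$, we claim

$$4^{-i}\sum_{S'\in\mathcal S_i}\mathbb Ef_j(S')\le C2^{-(i+j)/4}, \tag{A3}$$

$$\mathbb Ef_j(S)^u\le C_u2^{-ju/8}. \tag{A4}$$

Let $b$ be the side of $S$, put $r=2^{-j}b$, and first suppose $r\ge1$. Write $\tau(y)$ for the distance from $y$ to $\Lambda$. If the $r$-square containing $y$ meets $\Xi$, then either $\tau(y)\le r$ or $E(y,\tau(y))$ occurs. Averaging (A1) over $y$ proves (A3).

For (A4), choose $y_1,\dots,y_u$ independently and uniformly in $S$. Then $f_j(S)^u$ is the probability that all their $r$-squares meet $\Xi$. Apply (A2) with

$$\rho_a=\min\Big\{\tau(y_a),\ \tfrac13\min_{a'\ne a}|y_a-y_{a'}|\Big\}.$$

Indices with $\rho_a\le r$ can be retained in the bound, since their factors are at least one. Thus

$$\mathbb Ef_j(S)^u\le C_ur^{u/8}\,\mathbb E_y\prod_a\Big(\tau(y_a)^{-1/8}+\sum_{a'\ne a}|y_a-y_{a'}|^{-1/8}\Big).$$

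Expand the product. In each term, every index points either to $\Lambda$ or to one other index, so the cycles of the resulting graph are disjoint. Put one factor from each cycle in a first group and all remaining factors in a second. Neither group contains a cycle.

Apply Cauchy–Schwarz to the two groups and integrate each from its leaves. The averages over $y\in S$ of $\tau(y)^{-1/4}$ and $|y-y'|^{-1/4}$ are at most $Cb^{-1/4}$, uniformly in $y'$. Each term is therefore at most $C_ub^{-u/8}$, which proves (A4).

Now suppose $r<1$. The set $\Xi$ lies on pixel boundaries, and at most a fraction $4r$ of the $r$-squares in a pixel touch its boundary. For $b\ge1$, both claims follow from the case $r=1$. For $b<1$, we have $f_j(S)\le4\cdot2^{-j}$, which gives (A4). The left side of (A3) depends only on $r$, so it is already covered.

Finally, apply Cauchy–Schwarz to (A3) and (A4) with $u=2k-1$:

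$$4^{-i}\sum_{S\in\mathcal S_i}\mathbb Ef_j(S)^k\le C2^{-i/8}\,2^{-j(k/8+1/16)}.$$

Since $h^k\le\sum_j2^{\theta kj}f_j^k$ and $\theta k=k/8+1/32$, it follows that

$$4^{-i}\sum_{S\in\mathcal S_i}\mathbb Eh(S)^k\le C2^{-i/8}. \tag{A5}$$

### 3. Proof of Lemma 2

At level zero, $\Sigma_z\subset\Xi$, so (A5) gives $\mathbb EV\le C$. The skeleton of a constant outline is just $\partial Q$, so it also has $V\le C$.

In branch (a), the four new skeletons are contained in $\Sigma_{2z}\cup\Xi$. The function $h$ is subadditive under unions, and

$$(s+s')^k\le2^{1/32}s^k+Cs'^k\qquad(s,s'\ge0).$$

Squares of depth $i$ in a new cell have depth $i+1$ in the image. The old skeleton therefore contributes at most $2^{1/32}2^{-1/16}V(z)$ to the average of $V$ over the four new cells. By (A5), $\Xi$ contributes at most $C$ in expectation.

Branch (b) leaves $V$ unchanged, and branch (c) gives $V\le C$. For a uniformly chosen new cell with outline $z'$, we conclude that

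$$\mathbb E[V(z')\mid z]\le\big((1-q)2^{-1/32}+q\lambda\big)V(z)+C\le2^{-1/32}V(z)+C.$$

Iteration proves the first claim.

For the second, $V(z)$ is finite for every outline. Indeed, $h(S)$ is finite by the subpixel count above. For squares of side $b<1$, it is at most $4$ and is nonzero on at most a fraction $4b$ of them. There are finitely many outlines at fixed $R$, so the initial term in the recursion is at most one after some number $n_0(R,p)$ of steps. ∎

## Appendix B: Accuracy of one step

We prove Lemma 3. First we compare the vectors of $4^J$ block spins under $P_z$ and $P_{2z}$, for $h(z)\le H$.

Choose small dyadic numbers $\delta$ and $\delta'$ with $4\delta'\le\delta\le2^{-J}$. Define two subsets of the cell:

- $A$ is the union of the dyadic squares of side $\delta R$ at distance at least $\delta R$ from $\Sigma_z$.
- $O$ is the open set left after removing the closed dyadic squares of side $\delta'R$ that meet $\Sigma_z$.

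Then $A\subset O$, and $z$ is constant on each component of $O$. These components are simply connected because $\Sigma_z$ is connected. Let $P'_z$ be obtained from $P_z$ by also pinning to $z$ every pixel that touches the complement of $O$. We perform the next two steps for both $z$ and $2z$, using the magnified sets for $2z$.

*Discarding pixels outside $A$.* These pixels satisfy $d_x\le3\delta R$. Equation (8) and (F1) bound the sum of their absolute means by $CH\delta^{\theta-1/8}R^{15/8}$. Their number is at most $CH\delta^\theta R^2$, so (F2) controls their fluctuations. Omitting them from the block sums changes the vector in $L^1$ by at most

$$C_J\big(H\delta^{\theta-1/8}+(H\delta^\theta)^{1/2}\big). \tag{B1}$$

*Replacing $P_z$ by $P'_z$.* After multiplication by $z$, both are plus measures and $P'_z$ is stochastically larger. Under a monotone coupling, the $L^1$ distance between the vectors restricted to $A$ is at most

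$$C_J\sup_{x\in A}R^{1/8}\big(\langle\sigma_x\rangle_O^+-\langle\sigma_x\rangle_U^+\big), \tag{B2}$$

where $U$ is the component of $Q\setminus\Sigma_z$ containing $x$.

At fixed $\delta$, this tends to zero uniformly in $z$ when first $R\to\infty$ and then $\delta'\to0$. To see this, suppose it stays bounded away from zero along a sequence with $\delta'\to0$ and $\delta'R\to\infty$. The domains $U/R$ are simply connected, uniformly bounded, and contain a disk of radius $\delta$ about $x/R$. A subsequence therefore converges in the Carathéodory sense to a domain $\Omega$.

The corresponding components of $O/R$ lie inside $U/R$ and eventually contain every compact subset of $\Omega$. They have the same limit, as do the corresponding components of unpinned pixels. By (F3), the two rescaled one-point functions converge to the same value, a contradiction.

*Comparing the two lattice spacings.* At fixed $\delta$ and $\delta'$, the rescaled sets $A/R$ and $O/R$, together with the signs of the components, range over finitely many possibilities. They are identical for $z$ and $2z$. Under $P'_z$ the components are independent, and (F3) applies to each. The restricted vectors under $P'_z$ and $P'_{2z}$ thus approach each other in $W_1$, uniformly in $z$.

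Letting $R\to\infty$, then $\delta'\to0$, and then $\delta\to0$ shows that the original vectors under $P_z$ and $P_{2z}$ approach each other uniformly for $h(z)\le H$.

It remains to include branches (b) and (c). If $\Phi$ denotes the block spin of the entire square, then

$$\Delta=\lambda R^{-1/8}\big(\langle\Phi\rangle_z-\langle\Phi\rangle_{2z}\big)=o(R^{-1/8}).$$

By (F1) and monotonicity in the domain, $m_+\ge cR^{-1/8}$. Hence $q\to0$ uniformly. By (9), the two correction branches change the $W_1$ distance by at most $C_JHq$, so $e(z)\to0$ uniformly as well. ∎
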